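\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}[de]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{theo}[de]{Theorem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\mathbb{C})}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}_h}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that weak-Berger algebras\\ are Riemannian holonomy algebras}
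\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Leistner, the $\so(n)$--projection of the holonomy algebra of an
indecomposable, non-irreducible Lorentzian manifold is a Riemannian holonomy algebra.
We derive this theorem from one identity, which relates the Bianchi map on
$\R^n\otimes\g$ to the Casimir operator of $\g$. The identity produces the required
curvature tensors explicitly, and it applies to simple, semisimple and unitary
algebras alike.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The decomposition theorem of de Rham and Wu \cite{Wu} reduces the study of Lorentzian
holonomy algebras to the indecomposable ones. In dimension $n+2$ such an algebra is
either $\so(1,n+1)$ or it preserves a lightlike line, and then it lies in
$(\R\oplus\so(n))\ltimes\R^n$. B\'erard-Bergery and Ikemakhen \cite{BI} described the
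algebras of the second kind in terms of their projection $\g$ to $\so(n)$. What remains
is to determine the possible $\g$.

A Riemannian holonomy algebra is spanned by the values of its algebraic curvature
tensors, that is, it is a Berger algebra \cite{Ber}. Leistner found that the projection
$\g$ has a similar property. It is spanned by the values of the linear maps
$Q:\R^n\to\g$ with
\[
h(Q(x)y,z)+h(Q(y)z,x)+h(Q(z)x,y)=0,
\]
where $h$ is the Euclidean scalar product. He called such algebras weak-Berger algebras
and proved:
\begin{quote}
\emph{Every weak-Berger algebra in $\so(n)$ is a Berger algebra and is the holonomy
algebra of a Riemannian manifold.}
\end{quote}
This is shown in \cite{L1} for unitary algebras and for those whose irreducible
components are simple. The remaining case is in \cite{L2}, and the whole proof is
published in \cite{L3}. For unitary algebras it rests on the classification of
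irreducible linear Lie algebras with non-zero first prolongation. For the others it is a
long analysis of weights, which uses results of Schwachh\"ofer \cite{Sch}. Already
\cite{L1} asks for a direct proof. Galaev \cite{G2} gave one for semisimple, non-simple
algebras of real type, using Tanaka prolongations, and posed the simple case as a problem.

In this paper we give a short proof of the full statement. Let $b(Q)$ be the $3$--form on
the left hand side above, and let $\rho(Q)=\sum_iQ(e_i)e_i$ be the trace of $Q$. We show
that the operator $b^*b+\rho^*\rho$ is a combination of Casimir operators. For an
irreducible weak-Berger algebra this leads to two cases. If some solution of $b(Q)=0$ has
non-zero trace, we can write down an invariant curvature tensor, and $\g$ belongs to a
symmetric space. If all solutions are trace-free, the highest root vectors of $\g^\C$
have rank two, and their squares are curvature tensors. In both cases $\g$ is a Berger
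algebra, and no classification is needed to see this. The algebras of the second case are
then read off from the Dynkin diagrams.

Several ingredients come from earlier work. The trace $\rho$ was studied by Galaev in
\cite{G1}, and the division into the two cases is the one he proposes at the end of
\cite{G2}. There he settles the first case for simple algebras of real type whose highest
weight has at most two non-zero labels, using the projection of $x\wedge y$ to $\g$. He
also observed in \cite{G1} that, if the product of a highest weight vector and a highest
root vector solves $b(Q)=0$, then the root vector has rank two and its square is a
curvature tensor. The operator $\sum X_a\otimes\ad X_a$ used below is, up to sign, the
conformal weight operator of the adjoint representation, whose relation to Casimir
operators is well known, see \cite{SW}. Comparing a Laplacian with a Casimir operator, and
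finding decomposable vectors in an extremal eigenspace, is an idea of Kostant \cite{Ko}.
Our contribution is the identity of Proposition \ref{identity} and its use in both cases.

Section \ref{s1} contains the definitions and two known reductions, with proofs. The
identity is proved in Section \ref{s2}, the two cases are treated in Sections \ref{s3} and
\ref{s4}, and Section \ref{s5} states the result. The appendix lists the facts on
representations and the existence theorems for Riemannian metrics that we quote. We use
neither Berger's list nor the classification of symmetric spaces.

\section{Lorentzian holonomy and the weak-Berger property}\label{s1}

\subsection{Definitions and reduction to irreducible algebras}

Let $(E,h)$ be a Euclidean vector space and $\g\subset\so(E)$ a subalgebra. We put
\begin{align*}
\K(\g)&=\{R\in\Lambda^2E^*\otimes\g \mid R(x,y)z+R(y,z)x+R(z,x)y=0\},\\
\B(\g)&=\{Q\in E^*\otimes\g \mid h(Q(x)y,z)+h(Q(y)z,x)+h(Q(z)x,y)=0\}.
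\end{align*}
Both spaces are $\g$--modules. Hence the span $\underline{\g}$ of the values of all
$R\in\K(\g)$ is an ideal of $\g$.

\begin{de}
The algebra $\g$ is a \textbf{Berger algebra} if $\underline{\g}=\g$. It is a
\textbf{weak-Berger algebra} if it is spanned by the values of the elements of $\B(\g)$.
\end{de}

\begin{lem}\label{split}
Let $\g$ be a weak-Berger algebra. Then there are an orthogonal decomposition
$E=E_0\oplus\dots\oplus E_k$ and a decomposition $\g=\g_1\oplus\dots\oplus\g_k$ into
ideals such that $\g_i$ annihilates $E_i^\perp$ and is a non-zero irreducible weak-Berger
algebra in $\so(E_i)$.
\end{lem}

\begin{proof}
Let $E_0$ be the subspace annihilated by $\g$, and split $E_0^\perp$ orthogonally into
irreducible submodules $E_1,\dots,E_k$. Let $\g_i$ be the ideal of all elements that
annihilate $E_i^\perp$, so that $\g_0=0$. For $Q\in\B(\g)$, $x\in E_i$ and
$y,z\in E_i^\perp$ we have
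\[
h(Q(x)y,z)=-h(Q(y)z,x)-h(Q(z)x,y)=0,
\]
because $E_i^\perp$ is invariant. Thus $Q(E_i)\subset\g_i$. As the values of the $Q$ span
$\g$, we get $\g=\bigoplus\g_i$, and $\g_i$ is spanned by the values of the restrictions
$Q|_{E_i}\in\B(\g_i)$.
\end{proof}

\subsection{The $\so(n)$--projection}

Let $(M,h)$ be a Lorentzian manifold whose holonomy algebra $\hol$ at $p$ preserves a
lightlike line $\R\xi$. Choose a lightlike $\eta\in T_pM$ with $h(\xi,\eta)=1$ and let
$E=\{\xi,\eta\}^\perp$. The action on $\xi^\perp/\R\xi\simeq E$ is a homomorphism
$\pr:\hol\to\so(E)$, given by $h(\pr(A)y,z)=h(Ay,z)$ for $y,z\in E$. Its image is the
\textbf{$\so(n)$--projection} of $\hol$. The next statement is due to Leistner, see
\cite{L1,L3}.

\begin{prop}\label{lorentz}
The algebra $\g=\pr(\hol)$ is a weak-Berger algebra.
\end{prop}

\begin{proof}
By the Ambrose--Singer theorem \cite{AS}, $\hol$ is spanned by the values of algebraic
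curvature tensors $R:\Lambda^2T_pM\to\hol$. Fix such an $R$ and $t\in T_pM$, and put
$Q(x)=\pr R(x,t)$ for $x\in E$. Pair symmetry gives $h(Q(x)y,z)=h(R(y,z)x,t)$, so
$Q\in\B(\g)$ by the Bianchi identity. The only value of $R$ not accounted for is
$R(\xi,\eta)$. For $y,z\in E$ we have
\begin{align*}
h(R(\xi,\eta)y,z)&=-h(R(\eta,y)\xi,z)-h(R(y,\xi)\eta,z)\\
&=-h(R(\eta,y)\xi,z)+h(R(\eta,z)\xi,y)=0,
\end{align*}
since $\hol$ preserves $\R\xi$. Hence $\pr R(\xi,\eta)=0$.
\end{proof}

\section{The Bianchi identity and the Casimir operator}\label{s2}

In this section $\g$ is any subalgebra of $\so(E)$. We identify $E^*$ with $E$, and
$A\in\so(E)$ with the $2$--form $h(A\,\cdot,\cdot)$. The exterior powers of $E$ carry
their usual scalar products, for which the interior product $\iota_u$ is adjoint to
$u\wedge\cdot\,$. Then
\[
\iota_uA=Au,\qquad \la A,x\wedge y\ra=h(Ax,y),\qquad \la A,B\ra=-\tfrac12\tr(AB).
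\]
Let $(X_a)$ be an orthonormal basis of $\g$ for this invariant scalar product. The
\textbf{Casimir operator} of a $\g$--module $W$ is $C_W=-\sum_aX_a^2$. It commutes with
the action of $\g$, and $C_\g$ is symmetric and non-negative. Hence
\[
T=1+\tfrac12C_\g:\ \g\to\g
\]
is symmetric, equivariant and invertible.

We read $u\otimes A\in E\otimes\g$ as the map $x\mapsto h(u,x)A$. The \textbf{Bianchi map}
and the \textbf{trace} are the equivariant maps
\begin{align*}
b&:E\otimes\g\to\Lambda^3E, & b(u\otimes A)&=u\wedge A,\\
\rho&:E\otimes\g\to E, & \rho(u\otimes A)&=Au.
\end{align*}
By definition $\B(\g)=\ker b$. The operator
\[
L=b^*b+\rho^*\rho
\]
on $E\otimes\g$ is symmetric and non-negative, and
\begin{equation}\label{kernel}
\ker L=\B(\g)\cap\ker\rho.
\end{equation}

\begin{prop}\label{identity}
For every subalgebra $\g\subset\so(E)$,
\begin{equation}\label{main}
L\;=\;1+\sum_aX_a\otimes\ad X_a
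\;=\;1\otimes T+\tfrac12\bigl(C_E\otimes1-C_{E\otimes\g}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $u,w\in E$ and $A,B\in\g$. From $\iota_u(w\wedge B)=h(u,w)B-w\wedge Bu$ we get
$\la u\wedge A,w\wedge B\ra=h(u,w)\la A,B\ra-h(Aw,Bu)$. Therefore
\begin{align*}
\la L(u\otimes A),w\otimes B\ra
&=h(u,w)\la A,B\ra-h(Aw,Bu)+h(Au,Bw)\\
&=h(u,w)\la A,B\ra+h([A,B]u,w).
\end{align*}
Since $[A,B]$ lies in $\g$, it equals $\sum_a\la[X_a,A],B\ra X_a$. This proves the first
equation. The second follows from
\[
C_{E\otimes\g}=-\sum_a(X_a\otimes1+1\otimes\ad X_a)^2
=C_E\otimes1+1\otimes C_\g-2\sum_aX_a\otimes\ad X_a.\qedhere
\]
\end{proof}

\section{Weak-Berger algebras with non-zero trace}\label{s3}

Let $\pi:\Lambda^2E\to\g$ be the orthogonal projection, so that
$\pi(x\wedge y)=\sum_ah(X_ax,y)X_a$. We define
\[
R(x,y)=T^{-1}\pi(x\wedge y).
\]
The tensor $R$ is $\g$--invariant and its values span $\g$. It has pair symmetry, because
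$h(R(x,y)z,w)=\la T^{-1}\pi(x\wedge y),\pi(z\wedge w)\ra$.

\begin{prop}\label{symmetric}
Let $\g\subset\so(E)$ be irreducible with $\rho(\B(\g))\neq0$. Then $R\in\K(\g)$. In
particular, $\g$ is a Berger algebra and is the holonomy algebra of a Riemannian
symmetric space.
\end{prop}

\begin{proof}
For $v\in E$ we have $\rho^*v=-\sum_aX_av\otimes X_a$. Put
\[
Q_v=R(\cdot,v)=-\sum_aX_av\otimes T^{-1}X_a=(1\otimes T^{-1})\rho^*v.
\]
The map $v\mapsto Q_v$ is equivariant, so $C_{E\otimes\g}Q_v=Q_{C_Ev}$. Since $C_E$
commutes with the $X_a$, also $(C_E\otimes1)Q_v=Q_{C_Ev}$. Thus \eqref{main} gives
\[
LQ_v=(1\otimes T)Q_v=\rho^*v.
\]

Now let $v\in E$ be arbitrary. By irreducibility $\rho(\B(\g))=E$, so $v=\rho(Q)$ for some
$Q\in\B(\g)$. Then $LQ=\rho^*v=LQ_v$. By \eqref{kernel}, $Q-Q_v$ lies in $\B(\g)$, and
hence so does $Q_v$. With pair symmetry this reads
\[
0=b(Q_v)(x,y,z)=h\bigl(R(y,z)x+R(z,x)y+R(x,y)z,\,v\bigr).
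\]
Thus $R\in\K(\g)$. As $R$ is invariant and its values span $\g$, Cartan's construction
(Appendix \ref{existence}) yields a symmetric space with holonomy algebra $\g$.
\end{proof}

\begin{rem}
If $\g$ is simple, $T$ is a scalar. In general $T$ supplies the relative weights of the
ideals. For $\g=\mathfrak{u}(m)$ it is $1$ on the centre and $m+1$ on $\su(m)$, and $R$ is
a multiple of the Fubini--Study curvature tensor.
\end{rem}

\section{Weak-Berger algebras with zero trace}\label{s4}

From now on $h$, $b$ and $L$ are extended complex linearly. The rank of an element of
$\g^\C$ is its rank as an endomorphism of $E^\C$.

\subsection{Root vectors of rank two}

\begin{prop}\label{ranktwo}
Let $\g\subset\so(E)$ be a weak-Berger algebra with $\rho(\B(\g))=0$. Then $\g$ is
semisimple, the highest root vector of each simple ideal of $\g^\C$ has rank two, and $\g$
is a Berger algebra.
\end{prop}

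\begin{proof}
By \eqref{kernel} we have $\B(\g)=\ker L$. Having an invariant scalar product, $\g$ is the
direct sum of its centre and of compact simple ideals. By \eqref{main}, $L$ preserves
$E\otimes\fa$ for each of these summands $\fa$. If $\fa\neq0$, then $L$ has non-zero kernel
on $E\otimes\fa$, for otherwise all elements of $\B(\g)$ would take their values in the
other summands. If $\fa$ is the centre, then $L=1$ on $E\otimes\fa$. So the centre is zero.

Let $\fa$ be a simple ideal. Split $E^\C$ into irreducible submodules $V$. The operator
$L$ preserves each $V\otimes\fa^\C$, and we choose $V$ such that $L$ has non-zero kernel
there. Since $C_E$ is a scalar on $V$ and $T$ is a scalar on $\fa^\C$, equation
\eqref{main} becomes
\[
L=\mathrm{const}-\tfrac12C_{V\otimes\fa^\C}\qquad\text{on }V\otimes\fa^\C.
\]
Let $v\in V$ be a highest weight vector and $Z\in\fa^\C$ a highest root vector. Then
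$v\otimes Z$ is an eigenvector for the largest eigenvalue of the Casimir operator
(Appendix \ref{casimir}), hence for the smallest eigenvalue of $L$ on $V\otimes\fa^\C$.
That eigenvalue is $0$, because $L$ is non-negative. So $v\otimes Z\in\ker L\subset\ker b$,
which means
\[
v\wedge Z=0.
\]
It follows that $Z=v\wedge w$ for some $w\in E^\C$. Thus $Z$ has rank two and
$Z\wedge Z=0$.

Put $R_Z(x,y)=h(Zx,y)Z$. Then
\[
h\bigl(R_Z(x,y)z+R_Z(y,z)x+R_Z(z,x)y,\,t\bigr)=\tfrac12(Z\wedge Z)(x,y,z,t)=0,
\]
so the real and imaginary parts of $R_Z$ belong to $\K(\g)$. Hence the ideal
$\underline{\g}^\C$ contains $Z$ and therefore all of $\fa^\C$. Since $\fa$ was arbitrary,
$\underline{\g}=\g$.
\end{proof}

\subsection{Irreducible algebras with root vectors of rank two}

At this point we know that every weak-Berger algebra is a Berger algebra, and we could
finish by quoting the classification of the latter. The algebras of Proposition
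\ref{ranktwo} are, however, easy to list directly.

\begin{prop}\label{list}
Let $0\neq\g\subset\so(E)$ be irreducible and semisimple, and suppose that the highest
root vector of each simple ideal of $\g^\C$ has rank two. Then $\g$ is conjugate to one of
\[
\so(n),\quad \su(m)\subset\so(2m),\quad \spp(m)\subset\so(4m),\quad
\spin(7)\subset\so(8),\quad G_2\subset\so(7).
\]
\end{prop}

\begin{proof}
Let $V\subset E^\C$ be an irreducible submodule. Either $E^\C=V$, or $E^\C\simeq V\oplus V^*$
and $E$ is the real module underlying $V$. In both cases $V$ is a faithful
$\g^\C$--module.

\emph{The non-simple case.} Let $\g^\C=\fa_1\oplus\fa_2$ with $\fa_1$ simple and
$\fa_2\neq0$. Then $V=V_1\otimes V_2$ with $\dim V_i\geq2$, and a root vector of $\fa_1$
has rank at least $\dim V_2$ on $V$. Hence $\dim V_2=2$ and $\fa_2=\sltwo$. By symmetry
$\dim V_1=2$ and $\fa_1=\sltwo$. The rank two is already attained on $V$, so $E^\C=V$ and
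$\g=\so(4)$.

\emph{The simple case.} Let $\theta$ be the highest root and $\theta^\vee$ its coroot, and
consider $E^\C$ as a module for the corresponding $\sltwo$. A root vector has rank $d-1$ on
the irreducible $\sltwo$--module of dimension $d$. So the non-trivial part of $E^\C$ is
$\C^3$ or $\C^2\oplus\C^2$. If $\g$ has rank one, this gives $\so(3)$ and $\su(2)$. If the
rank $r$ of $\g$ is at least two, some root takes the value $1$ on $\theta^\vee$. Roots are
differences of weights of $E^\C$, so $\C^3$ is excluded. We obtain:
\begin{equation}\label{two}
\begin{array}{l}
\text{the eigenvalues of $\theta^\vee$ on $E^\C$ lie in $\{0,\pm1\}$,}\\
\text{and the eigenvalue $1$ has multiplicity two.}
\end{array}
\end{equation}
Now $\theta^\vee$ is a combination of all simple coroots with positive integer
coefficients. Hence the highest weight $\lambda$ of $V$ satisfies $\lambda(\theta^\vee)=1$
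and is a fundamental weight $\omega_i$. Call a node $j$ of the Dynkin diagram
\emph{marked} if its simple root $\alpha_j$ is not orthogonal to $\theta$, that is, if
$\omega_j$ occurs in $\theta$. We use the table in Appendix \ref{roots}.

Suppose that $i$ is marked. Outside the types $A_r$ and $C_r$ this would mean
$\lambda=\theta$, contradicting $\lambda(\theta^\vee)=1$. In the types $A_r$ and $C_r$ it
means that $V$ is the standard module or its dual. These are not orthogonal, so
$E^\C\neq V$, and $\g$ is $\su(r+1)$ or $\spp(r)$.

Suppose that $i$ is not marked. Then $\lambda$ and $\lambda-\alpha_i$ are weights of $V$
with value $1$ on $\theta^\vee$. By \eqref{two} there is no further such weight, and
$E^\C=V$. If $j$ is adjacent to $i$, then $(\lambda-\alpha_i)(\alpha_j^\vee)>0$. So
$\lambda-\alpha_i-\alpha_j$ is a weight, and $j$ has to be marked. Thus $i$ is an isolated
node of the diagram of unmarked nodes. The table shows the possibilities:
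\begin{itemize}
\item $\omega_1$ of $B_r$ or $D_r$, $\omega_2$ of $A_3$ or $C_2$, and $\omega_3$ or
$\omega_4$ of $D_4$. Here $\dim\g=\dim\so(E)$, so $\g=\so(E)$.
\item $\omega_3$ of $B_3$, which is $\spin(7)\subset\so(8)$.
\item $\omega_1$ of $G_2$, which is $G_2\subset\so(7)$.\qedhere
\end{itemize}
\end{proof}

\section{Consequences for Lorentzian holonomy}\label{s5}

\begin{theo}[Leistner]\label{theoA}
Let $(E,h)$ be a Euclidean vector space. Every weak-Berger algebra $\g\subset\so(E)$ is a
Berger algebra and is the holonomy algebra of a Riemannian manifold.
\end{theo}

\begin{proof}
Both properties are preserved under direct sums and hold for the zero algebra. By Lemma
\ref{split} we may therefore assume that $\g$ is non-zero and irreducible. If
$\rho(\B(\g))\neq0$, Proposition \ref{symmetric} applies. Otherwise $\g$ is a Berger
algebra by Proposition \ref{ranktwo} and occurs in Proposition \ref{list}. All algebras
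listed there are Riemannian holonomy algebras (Appendix \ref{existence}).
\end{proof}

\begin{theo}[Leistner]\label{theoB}
Let $(M,h)$ be a Lorentzian manifold of dimension $n+2$ whose holonomy algebra preserves a
lightlike line, for instance an indecomposable, non-irreducible one. Then the
$\so(n)$--projection of the holonomy algebra is a Riemannian holonomy algebra. If $M$ is
simply connected, the $SO(n)$--projection of its holonomy group is a Riemannian holonomy
group.
\end{theo}

\begin{proof}
The first statement follows from Proposition \ref{lorentz} and Theorem \ref{theoA}. If $M$
is simply connected, the projection of the holonomy group is the connected subgroup with
Lie algebra $\g=\pr(\hol)$. This is the holonomy group of the universal cover of any
Riemannian manifold with holonomy algebra $\g$.
\end{proof}

\appendix
\section{Facts on representations and Riemannian holonomy}

\subsection{Casimir eigenvalues}\label{casimir}

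Let $\g$ be compact and semisimple, with any invariant scalar product. Let $(\cdot,\cdot)$
be the induced scalar product on weights and $\delta$ half the sum of the positive roots.
On the irreducible module with highest weight $\nu$ the Casimir operator is the scalar
$(\nu,\nu+2\delta)$. This is \cite[Ch.~V]{Kn}, applied to each simple ideal.

Let $V_1,V_2$ be irreducible with highest weight vectors $v_1,v_2$. Then $v_1\otimes v_2$
is a highest weight vector in $V_1\otimes V_2$, say of weight $\nu$. If $\mu$ is the
highest weight of another component, then $\nu-\mu$ is a sum of positive roots, so
\[
(\nu,\nu+2\delta)-(\mu,\mu+2\delta)=(\nu-\mu,\nu+\mu+2\delta)\geq0.
\]
Hence $v_1\otimes v_2$ is an eigenvector for the largest eigenvalue of
$C_{V_1\otimes V_2}$.

\subsection{Highest roots}\label{roots}

The following data are taken from the plates in \cite{Bou}, whose numbering we use.
\[
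\begin{array}{l|l|l|l}
\text{type}&\theta&\text{unmarked nodes}&\text{isolated among them}\\ \hline
A_r,\ r\ge2&\omega_1+\omega_r&A_{r-2}&2\text{ if }r=3\\
B_r,\ r\ge3&\omega_2&A_1+B_{r-2}&1;\text{ also }3\text{ if }r=3\\
C_r,\ r\ge2&2\omega_1&C_{r-1}&2\text{ if }r=2\\
D_r,\ r\ge4&\omega_2&A_1+D_{r-2}&1;\text{ also }3,4\text{ if }r=4\\
E_6,\ E_7,\ E_8&\omega_2,\ \omega_1,\ \omega_8&A_5,\ D_6,\ E_7&\text{none}\\
F_4&\omega_1&C_3&\text{none}\\
G_2&\omega_2&A_1&1
\end{array}
\]

\subsection{Existence of Riemannian metrics}\label{existence}

Let $\g\subset\so(E)$ and let $R\in\K(\g)$ be $\g$--invariant. The brackets $[A,x]=Ax$ and
$[x,y]=-R(x,y)$ extend $\g$ to a Lie algebra $\g\oplus E$, which is a symmetric pair. The
associated simply connected Riemannian symmetric space has curvature tensor $R$, and its
holonomy algebra is the span of the values of $R$. This construction is due to
\'E.~Cartan, see \cite[Ch.~XI]{KN}.

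The round sphere has holonomy algebra $\so(n)$. Riemannian metrics with holonomy algebra
$\su(m)$, $m\ge2$, and $\spp(m)$, $m\ge1$, were constructed by Calabi \cite{Ca}. Metrics
with holonomy algebra $G_2$ and $\spin(7)$ were constructed by Bryant \cite{Br}.

\end{document}
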